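\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\bU}{\bar U}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\nO}[1]{\|#1\|_{\Omega}}

\begin{document}

\title{A short proof of the steady Prandtl boundary layer expansion over a moving plate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo and Nguyen justified the Prandtl expansion for steady Navier-Stokes flows on $[0,L]\times\RR_+$ over a moving plate, with a stress-free outflow condition. We give a short proof of their theorem, with sharper pointwise bounds. One test function, built from a backward difference quotient, yields both the stability estimate and the $L^\infty$ estimate for weak solutions. No regularity theory for the Stokes system is used.
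\end{abstract}

\tableofcontents

\section{Introduction}

We study the steady Navier-Stokes system
\begin{equation}\label{ns}
UU_x+VU_Y+P_x=\eps\Delta U,\qquad UV_x+VV_Y+P_Y=\eps\Delta V,\qquad U_x+V_Y=0
\end{equation}
in the half strip $\Omega=\{0<x<L,\ Y>0\}$. The fluid adheres to a plate that slides with constant speed $u_b>0$, so that $[U,V]=[u_b,0]$ at $Y=0$.

As $\eps\to0$, the flow is to approach a given shear flow $[u_e^0(Y),0]$. Its wall value $u_e=u_e^0(0)$ differs in general from $u_b$, and the transition takes place in a layer of width $\sqrt\eps$. Put
\[
\delta=\sqrt\eps,\qquad y=Y/\delta,\qquad [U^\eps,V^\eps,P^\eps](x,y)=[U,V/\delta,P](x,Y).
\]
With $\Delta_\eps=\eps\partial_x^2+\partial_y^2$, the system becomes
\begin{equation}\label{scaled}
\begin{aligned}
U^\eps U^\eps_x+V^\eps U^\eps_y+P^\eps_x-\Delta_\eps U^\eps&=0,\\
U^\eps V^\eps_x+V^\eps V^\eps_y+\eps^{-1}P^\eps_y-\Delta_\eps V^\eps&=0,\\
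U^\eps_x+V^\eps_y&=0 .
\end{aligned}
\end{equation}
Guo and Nguyen \cite{GN} constructed solutions of the form
\begin{equation}\label{expansion}
\begin{aligned}
U^\eps&=u_e^0+u_p^0+\delta u_e^1+\delta u_p^1+\eps^{\gamma+\frac12}u^\eps,\\
V^\eps&=v_p^0+v_e^1+\delta v_p^1+\eps^{\gamma+\frac12}v^\eps,\\
P^\eps&=\delta p_e^1+\delta p_p^1+\eps p_p^2+\eps^{\gamma+\frac12}p^\eps,
\end{aligned}
\end{equation}
with remainders bounded uniformly in $\eps$. Here profiles with subscript $e$ are evaluated at $(x,Y)=(x,\delta y)$, and all other functions at $(x,y)$. \emph{Our aim is a simpler proof of this result.}

The profiles are determined as follows. The leading layer solves the Prandtl equation
\begin{equation}\label{prandtl}
u_*u_{*x}+v_*u_{*y}=u_{*yy},\qquad u_*=u_e+u_p^0,\quad v_*=v_p^0-v_p^0(x,0),\quad v_p^0=\int_y^\infty u^0_{px}.
\end{equation}
The Euler corrector solves
\begin{equation}\label{euler}
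u_e^0u^1_{ex}+u^0_{eY}v_e^1+p^1_{ex}=0,\qquad u_e^0v^1_{ex}+p^1_{eY}=0,\qquad u^1_{ex}+v^1_{eY}=0 .
\end{equation}
Finally $p_p^1=0$, and $[u_p^1,v_p^1]$ is obtained by cutting off, for large $y$, a solution of the linearized Prandtl system
\begin{equation}\label{linprandtl}
u_*u_x+v_*u_y+u_{*x}u+u_{*y}v-u_{yy}=E_p,\qquad u_x+v_y=0 .
\end{equation}
As in \cite{GN}, the source $E_p$ and the cut-off depend on $\eps$.

\subsection{Boundary conditions}\label{sec-BC}

We keep the boundary conditions of \cite{GN}. For the profiles they are
\begin{equation}\label{bc-profiles}
\begin{gathered}
u_p^0=u_b-u_e,\quad v_e^1=-v_p^0,\quad u_p^1=-u_e^1,\quad v_p^1=0\qquad\text{at }y=0,\\
u_p^0=\bar u_0(y),\quad u_p^1=\bar u_1(y),\quad u_e^1=u_b^1(Y),\quad v_e^1=V_{b0}(Y)\qquad\text{at }x=0,\\
v_e^1=V_{bL}(Y)\quad\text{at }x=L,\qquad u_p^0,\,u_p^1,\,u_e^1,\,v_e^1\to0\quad\text{at infinity}.
\end{gathered}
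\end{equation}
For the remainder they are
\begin{equation}\label{bc}
[u^\eps,v^\eps]=0\ \text{ at }x=0\text{ and at }y=0,\qquad p^\eps-2\eps u^\eps_x=u^\eps_y+\eps v^\eps_x=0\ \text{ at }x=L.
\end{equation}
The remainder is sought in $H^1\times H^1\times L^2$. The stress-free condition at $x=L$ is then the natural boundary condition of the weak formulation in Section \ref{sec-linear}.

The data must be compatible at the corners. First, the values prescribed in \eqref{bc-profiles} agree there:
\begin{equation}\label{corners}
\begin{gathered}
\bar u_0(0)=u_b-u_e,\qquad \bar u_1(0)=-u_b^1(0),\\ V_{b0}(0)=-v_p^0(0,0),\qquad V_{bL}(0)=-v_p^0(L,0).
\end{gathered}
\end{equation}
Second, $\bar u_0$ is a smooth datum in the usual parabolic sense: the numbers $\partial_x^ju_p^0(0,0)$, computed from $\bar u_0$ by means of \eqref{prandtl}, vanish. We use this for $1\le j\le4$; the first condition is $\bar u_0''(0)=0$. These conditions are not displayed in \cite[Theorem 1.1]{GN}, but they are in force there for every $j\ge1$. Indeed, the layer in that theorem is smooth up to the corner \cite[Corollary 2.3]{GN}, and $u_p^0(x,0)$ is constant. We claim nothing for data that violate them. The other data need no corner condition beyond \eqref{corners}.

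\subsection{Main result and discussions}

\begin{theorem}\label{main}
Let $u_b>0$, and let $u_e^0$ be smooth with rapidly decaying derivatives. Let $\bar u_0,\bar u_1,u_b^1,V_{b0},V_{bL}$ be smooth compatible data which decay exponentially, together with their derivatives. Assume that $|V_{bL}-V_{b0}|\le KL$ for a constant $K$, and that
\begin{equation}\label{nozero}
u_e^0(\sqrt\eps y)+\bar u_0(y)\ge c_0>0\qquad\text{for all }y\ge0\text{ and all small }\eps .
\end{equation}
There is $L_0>0$, depending only on $u_e^0,\bar u_0,V_{b0},K$, with the following property. For $L\le L_0$, $\gamma\in(0,\frac14)$ and all sufficiently small $\eps$, the system \eqref{scaled} has a solution of the form \eqref{expansion} satisfying \eqref{bc-profiles}, \eqref{bc} and
\begin{equation}\label{main-est}
\|\nabla_\eps u^\eps\|_{L^2}+\|\nabla_\eps v^\eps\|_{L^2}+\|u^\eps\|_{L^\infty}+\eps^{3/8}\|v^\eps\|_{L^\infty}\le C_0 .
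\end{equation}
Here $\nabla_\eps=(\sqrt\eps\partial_x,\partial_y)$, the norms are taken over $(x,y)\in[0,L]\times\RR_+$, and $C_0$ is independent of $\eps$. The remainder is unique among those with $\|u^\eps\|_{L^\infty}+\sqrt\eps\|v^\eps\|_{L^\infty}\le\eps^{-\gamma}$.
\end{theorem}

This contains \cite[Theorem 1.1]{GN}, where the last three norms in \eqref{main-est} carry the smaller weights $\eps^{1/2}$, $\eps^{\gamma/2}$ and $\eps^{1/2+\gamma/2}$. For small $\eps$, every remainder obeying that weaker bound lies in our uniqueness class. Taking $\gamma=\frac18$ and using Lemmas \ref{lem-euler} and \ref{lem-cut} to bound the correctors, we obtain the inviscid limit.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, the system \eqref{ns} has solutions with
\[
\sup_\Omega|U-u_e^0-u_p^0|\lesssim\eps^{1/2},\qquad \sup_\Omega|V-\sqrt\eps\,v_p^0-\sqrt\eps\,v_e^1|\lesssim\eps^{3/4}.
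\]
\end{corollary}

\begin{remark}
Our profiles differ from those of \cite{GN} in the way they are regularized. Here \eqref{euler} is solved exactly, without an artificial source near the wall. The smoothing is placed in $E_p$ and in the cut-off.
\end{remark}

We now describe the proof. It rests on the central idea of \cite{GN}: the energy estimate is paired with a positivity estimate, whose multiplier is the normal velocity divided by the background flow. In \cite{GN} this multiplier is not an admissible test function. Its use requires the regularity theory of the Stokes system at corners, and it creates boundary terms at $x=L$. The same theory is needed again for the $L^\infty$ bound. Three changes shorten the argument.

The first and main one is to replace $\partial_x$ in the multiplier by a \emph{backward} difference. Let $\tau_h$ be the translation by $h$ in the downstream direction, with extension by zero to $x<0$. It preserves the divergence constraint and both Dirichlet conditions. If $Dw$ denotes the symmetric gradient, then
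\begin{equation}\label{key-intro}
2\int_\Omega Dw:D(w-\tau_hw)=\int_\Omega|D(w-\tau_hw)|^2+\int_{\Omega\cap\{x>L-h\}}|Dw|^2 .
\end{equation}
The last term is the entire contribution of the outflow boundary, and it has a good sign. The other term controls half an $x$-derivative of $\nabla w$ up to the corners. This gives the $L^\infty$ bound in a few lines.

The second change is to linearize about the inflow profile \eqref{nozero}, which does not depend on $x$. For small $L$, the rest of the approximate solution is absorbed by the contraction that handles the nonlinearity.

The third concerns the correctors. An $H^2$ bound suffices for the Euler corrector, and the Prandtl corrector comes from a scalar heat equation. This replaces the $W^{k,q}$ estimates, the artificial layer and the fourth-order Galerkin scheme of \cite[Section 2]{GN}.

The method of \cite{GN} has been extended to a rotating disk, to non-shear and global flows, and to magnetohydrodynamics \cite{I1,I2,I3,DJL}. The harder case $u_b=0$ was treated by Guo and Iyer \cite{GI}. Gao and Zhang \cite{GZ} gave a direct argument for that case by dividing the stream function by the background flow; the operator $\Lambda$ below performs the same division. They work with $W^{2,2}$ solutions, Dirichlet outflow data and one more order in the expansion, so their result does not give Theorem \ref{main}. Gaining half a derivative from one-sided translations is Savar\'e's variant \cite{S1,S2} of Nirenberg's difference quotient method. We have not found it used for boundary layers. The unknown in Lemma \ref{lem-linP} is the linearized von Mises variable; versions of it appear in \cite[Lemma 2.7]{GN} and \cite{IM}.

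\medskip
\textbf{Notation.} We set $s=2\gamma\in(0,\frac12)$ and $\jy=\sqrt{1+y^2}$, and we assume $\delta<L\le1$. We write $\|\cdot\|$ for the norm of $L^2(dx\,dy)$ and $\nO{\cdot}=\delta^{1/2}\|\cdot\|$ for that of $L^2(dx\,dY)$. The spaces $H^k(\Omega)$ and the operator $\Delta$ refer to $(x,Y)$. Constants $C$ are independent of both $\eps$ and $L$. Constants implicit in $\lesssim$ and $O(\cdot)$ are independent of $\eps$, but may depend on $L$ and $\gamma$. Functions are extended by zero to $x<0$, and $\tau_hg(x,\cdot)=g(x-h,\cdot)$ for $0<x<L$.

\section{Construction of the approximate solutions}

Let $[u_\app,v_\app,p_\app]$ be the right side of \eqref{expansion} without the remainder. Let $R^u_\app,R^v_\app$ be the errors it leaves in the first two equations of \eqref{scaled}. Define the inflow profile, and the deviation from it, by
\begin{equation}\label{def-A}
\bU(Y)=u_e^0(Y)+\bar u_0(Y/\delta),\qquad A=(u_\app-\bU,\ \delta v_\app),\qquad d=u_p^0-\bar u_0 .
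\end{equation}

\begin{proposition}\label{prop-app}
For small $L$ there are profiles satisfying \eqref{bc-profiles} such that $[u_\app,v_\app]$ is divergence-free and
\begin{gather}
\|R^u_\app\|+\delta\|R^v_\app\|\lesssim\delta^{1+s},\label{residual}\\
\|A_1\|_\infty+\sqrt L\,\delta^{-1}\|A_2\|_\infty+\|A_x\|+\|yd_y\|_\infty\le C\sqrt L+O(\delta^{1/2}),\label{A1}\\
\|A_y-(d_y,0)\|\lesssim\delta .\label{A2}
\end{gather}
\end{proposition}

\subsection{Zeroth-order Prandtl layers}

Let $\eps\to0$ in \eqref{nozero}, once with $y$ fixed and once with $Y$ fixed. This gives $u_e+\bar u_0\ge c_0$ and $u_e^0\ge c_0$.

\begin{lemma}\label{lem-P0}
The problem \eqref{prandtl}, \eqref{bc-profiles} has a solution on $[0,1]\times\RR_+$ with $u_*\ge c_0$. For some $\sigma>0$,
\[
|\partial_x^j\partial_y^ku_p^0|\le Ce^{-\sigma y}\quad(2j+k\le8),\qquad |\partial_x^j\partial_y^kv_p^0|\le Ce^{-\sigma y}\quad(2j+k\le6).
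\]
\end{lemma}

\begin{proof}
We use the von Mises variables \cite{OS}. Define $W_0$ by $W_0\big(\int_0^y(u_e+\bar u_0)\big)=u_e+\bar u_0(y)$, and consider
\[
W_x=(WW_\eta)_\eta\quad(\eta>0),\qquad W(x,0)=u_b,\qquad W(0,\eta)=W_0(\eta).
\]
The datum satisfies $W_0\ge c_0$, is bounded with all derivatives, and is compatible to order four. For such data the classical theory of uniformly parabolic equations gives a solution on $[0,1]\times\RR_+$ with $W\ge c_0$, whose derivatives $\partial_x^j\partial_\eta^kW$, $2j+k\le8$, are bounded and uniformly H\"older continuous. See \cite[Ch.~V, \S6 and Ch.~IV, \S\S5, 10]{LSU}; the estimates are local, so the half line is reached by exhaustion.

The function $z=W-u_e$ solves $z_x=Wz_{\eta\eta}+W_\eta z_\eta$. Comparison with $\pm Ce^{Cx-c\eta}$, for small $c>0$, shows that it decays exponentially. By interpolation on unit squares, so do the derivatives listed above.

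Define $\eta(x,y)$ by $y=\int_0^\eta W^{-1}d\eta'$, and put $u_*=\eta_y=W$ and $v_*=-\eta_x=-W\int_0^\eta W_xW^{-2}d\eta'$. Then $u_*u_{*x}+v_*u_{*y}=WW_x=u_{*yy}$ and $v_*(x,0)=0$. Since $\eta$ is comparable to $y$, the chain rule gives the stated bounds.
\end{proof}

\subsection{Euler correctors}

\begin{lemma}\label{lem-euler}
For small $L$, the problem \eqref{euler}, \eqref{bc-profiles} has a solution, independent of $\eps$, with $u_e^1,v_e^1\in H^2(\Omega)$ and $\|v_e^1\|_\infty\le C$.
\end{lemma}

\begin{proof}
Let $Q=u^0_{eYY}/u_e^0$, and assume $L^2\|Q\|_\infty\le\frac12$. We solve $\Delta v=Qv$ with the boundary values of $v_e^1$. By \eqref{corners}, these values are attained by
\[
B=B_0-e^{-Y}\big(v_p^0(x,0)+B_0(x,0)\big),\qquad B_0=(1-\tfrac xL)V_{b0}+\tfrac xLV_{bL}.
\]
Since $\nO z\le L\nO{z_x}$ on $H_0^1(\Omega)$, the Lax-Milgram lemma gives a solution $v=B+z$ with $z\in H^1_0(\Omega)$. We have $-\Delta z=g:=\Delta B-Qv$, where $g,g_Y\in L^2(\Omega)$ and $g(\cdot,0)$ is bounded.

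The sine transform $\hat z(x,k)=\int_0^\infty z\sin kY\,dY$ satisfies $-\hat z_{xx}+k^2\hat z=\hat g$ and vanishes at $x=0,L$. Hence
\[
\int_0^L\big(\hat z_{xx}^2+2k^2\hat z_x^2+k^4\hat z^2\big)dx=\int_0^L\hat g^2dx,\qquad \hat z_x(0,k)=\int_0^L\frac{\sinh k(L-x)}{\sinh kL}\,\hat g\,dx .
\]
The first identity gives $v\in H^2(\Omega)$. In the second, the kernel is at most $e^{-kx}$, and $k\hat g=g(x,0)+\tilde g$, where $\tilde g$ is the cosine transform of $g_Y$. Thus
\[
|k\hat z_x(0,k)|\le\min(L,k^{-1})\|g(\cdot,0)\|_\infty+\|\tilde g(\cdot,k)\|_{L^2(0,L)} .
\]
The right side is square integrable in $k$, so $v_x(0,\cdot)\in H^1(\RR_+)$. Put $v_e^1=v$ and $u_e^1=u_b^1-\int_0^xv_Y$. Then both
\[
u^1_{ex}=-v_Y\qquad\text{and}\qquad u^1_{eY}=u^1_{bY}+v_x-v_x(0,\cdot)-Q\int_0^xv
\]
belong to $H^1(\Omega)$, so $u_e^1\in H^2(\Omega)$. In particular $u_e^1,v_e^1$ are bounded and tend to zero at infinity. The equation $\Delta v=Qv$ says that $(u_e^0u^1_{ex}+u^0_{eY}v,\ u_e^0v_x)$ is curl-free, which yields $p_e^1$.

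Finally, the boundary values of $v$ are bounded by some $m>0$ independent of $L$. The functions $\pm v-m-\frac12\|Qv\|_\infty\,x(L-x)$ are subharmonic, and they are nonpositive on $\partial\Omega$ and for large $Y$. The maximum principle gives $\|v\|_\infty\le m+\frac18L^2\|Q\|_\infty\|v\|_\infty$, so $\|v\|_\infty\le2m$.
\end{proof}

We shall use repeatedly that a fixed function $g\in L^2(\Omega)$ has $\|g\|\lesssim\delta^{-1/2}$, and that
\begin{equation}\label{taylor}
\begin{aligned}
\|g(\cdot,\delta y)-g(\cdot,0)\|_{L^2(0,L)}&\lesssim(\delta y)^{1/2}&&\text{if }g\in H^1(\Omega),\\
\|g(\cdot,\delta y)-g(\cdot,0)\|_{L^\infty(0,L)}&\lesssim(\delta y)^{1/2}&&\text{if }g\in H^2(\Omega).
\end{aligned}
\end{equation}
These follow from the Cauchy-Schwarz inequality and from the embedding $H^2\subset C^{1/2}$.

\subsection{$\eps^{1/2}$-order corrections}

Let $u_s=u_e^0+u_p^0+\delta u_e^1$ and $v_s=v_p^0+v_e^1$, and choose
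\[
p_p^2=\int_y^\infty H,\qquad H=u_sv^0_{px}+v_sv^0_{py}+u_p^0v^1_{ex}-v^0_{pyy}.
\]
Let $R^u_s,R^v_s$ be the errors left by $[u_s,v_s,p_\app]$ in \eqref{scaled}. With $\alpha(x)=u_e^1(x,0)$ and $\kappa=u^0_{eY}(0)$, set
\[
F=-(\kappa y+\alpha)u^0_{px}-\alpha'(u_p^0-yu^0_{py})-\kappa v_p^0 .
\]

\begin{lemma}\label{lem-Rs}
We have $\|R_s^u+\delta F\|+\delta\|R_s^v\|\lesssim\delta^{3/2}$.
\end{lemma}

\begin{proof}
By \eqref{prandtl}, \eqref{euler} and the choice of $p_p^2$,
\begin{align*}
R^u_s&=(u_s-u_*)u^0_{px}+(v_s-v_*)u^0_{py}+\delta u^1_{ex}u_p^0+\delta u^0_{eY}v_p^0\\
&\quad+\delta^2\big[u_e^1u^1_{ex}+v_su^1_{eY}-u^0_{eYY}-\delta\Delta u_e^1-u^0_{pxx}+p^2_{px}\big],\\
R^v_s&=\delta\big[u_e^1v^1_{ex}+v_sv^1_{eY}-\delta\Delta v_e^1-\delta v^0_{pxx}\big].
\end{align*}
Since $|H_x|\lesssim e^{-\sigma y}(1+|u^1_{ex}|+|v^1_{ex}|+|v^1_{exx}|)$, we have $\|p^2_{px}\|\lesssim\delta^{-1/2}$. So both brackets have norm $O(\delta^{-1/2})$. Next, $v_s-v_*=-\delta\int_0^yu^1_{ex}(x,\delta t)\,dt$. By \eqref{taylor}, the four coefficients in the first line equal
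\[
\delta(\kappa y+\alpha),\qquad-\delta y\alpha',\qquad\delta\alpha',\qquad\delta\kappa,
\]
up to errors $O(\delta^{3/2}\jy^2)$ in $L^2(0,L)$. Each multiplies an exponentially decaying function. Hence the first line is $-\delta F+O(\delta^{3/2})$ in $L^2$.
\end{proof}

\subsection{Prandtl correctors}

It remains to cancel the term $-\delta F$. For $[u,v]=[\phi_y,-\phi_x]$, the left side of \eqref{linprandtl} is
\[
\cP\phi=u_*\phi_{xy}+v_*\phi_{yy}+u_{*x}\phi_y-u_{*y}\phi_x-\phi_{yyy}.
\]
Write $N_\beta(u)=\|\jy^\beta(u,u_x,u_y,u_{yy})\|$. If $\phi(x,0)=0$, then
\begin{equation}\label{supphi}
\sup_y|\phi(x,y)|\le C\|\jy\phi_y(x,\cdot)\|_{L^2(\RR_+)},
\end{equation}
and the same holds for the $x$-derivatives of $\phi$. In particular $\|\cP\phi\|\lesssim N_1(\phi_y)$.

\subsubsection{Construction of Prandtl layers}

\begin{lemma}\label{lem-linP}
Let $\jy g$ be smooth in $x\in[0,L]$ with values in $L^2(\RR_+)$, and let it vanish near $x=0$. Then $\cP\phi=g$ has a solution that vanishes near $x=0$, satisfies $\phi=\phi_y=0$ at $y=0$, and obeys
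\[
N_1(\partial_x^k\phi_y)\lesssim\sum_{j\le k}\|\jy\partial_x^jg\|,\qquad k=0,1,2 .
\]
\end{lemma}

\begin{proof}
Let $T=u_*\partial_x+v_*\partial_y$, $b=u_{*y}/u_*$ and $c=u_{*yy}/u_*$. Equation \eqref{prandtl} reads $c=T\log u_*=u_{*x}+bv_*$, and its $y$-derivative is $c_y=Tb$. For $q=\phi_y-b\phi$ we have $q_y+bq=\phi_{yy}-c\phi$. Therefore
\[
Tq-(q_y+bq)_y=T\phi_y-u_{*y}\phi_x-\phi_{yyy}+(c-bv_*)\phi_y+(c_y-Tb)\phi=\cP\phi .
\]
So we solve $Tq-q_{yy}-(bq)_y=g$, with $q=0$ at $x=0$ and at $y=0$.

The function $\tilde q=\jy q$ satisfies a heat equation $u_*\tilde q_x-\tilde q_{yy}+c_1\tilde q_y+c_2\tilde q=\jy g$. Its coefficients and their first two $x$-derivatives are bounded, and $u_*\ge c_0$. It has a unique solution with $N_0(\tilde q)\lesssim\|\jy g\|$. This is the standard estimate obtained by multiplying by $\tilde q_x$ and applying Gronwall's inequality \cite[\S7.1]{Evans}. The solution vanishes near $x=0$, so $\tilde q_x$ and $\tilde q_{xx}$ solve the differentiated equations with zero data. This gives the asserted bounds with $q$ in place of $\phi_y$.

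Now put $\phi=u_*\int_0^yq/u_*$. Then $\phi_y=q+u_{*y}\int_0^yq/u_*$, and the bounds pass to $\phi_y$ by Lemma \ref{lem-P0} and \eqref{supphi}.
\end{proof}

\subsubsection{Cut-off Prandtl layers}

The source $F$ has little regularity in $x$. We split it into pieces that vary on dyadic scales $\lambda\ge\delta$, and we cut off the response to each piece at height $Y=\lambda$.

\begin{lemma}\label{lem-cut}
There is $\phi^1$ such that $[u_p^1,v_p^1]=[\phi^1_y,-\phi^1_x]$ satisfies \eqref{bc-profiles}, $\|\cP\phi^1-F\|\lesssim\delta^s$, and
\begin{equation}\label{P1}
\begin{gathered}
N_{1/2}(u_p^1)+\|u_p^1\|_\infty\lesssim1,\qquad \|v_p^1\|+\|v_p^1\|_\infty\lesssim\delta^{-1/2},\\
\|(u^1_{pxx},u^1_{pxy},v^1_{px})\|+\delta\|v^1_{pxx}\|\lesssim\delta^{s-1}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Recall the trace inequality $\sup_x\|u(x,\cdot)\|_{H^1(\RR_+)}\lesssim N_0(u)$ \cite[Ch.~1, Theorem 3.1]{LM}. It shows that the boundedness of $u_p^1$, and its decay at infinity, follow from the bound on $N_{1/2}(u_p^1)$. Fix a smooth function $\chi$ on $[0,\infty)$ that equals $1$ near $0$ and is supported in $[0,1]$.

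\emph{Step 1: the boundary values.} Let $r(x,y)=u_e^1(x,\delta y)-u_b^1(\delta y)$ and
\[
\ell=\int_0^y\bar u_1-\chi(y)\int_0^yr,\qquad\text{so that}\qquad \ell_x=\chi(y)\,\frac{v_e^1(x,\delta y)-v_e^1(x,0)}{\delta}.
\]
By \eqref{corners}, the pair $[\ell_y,-\ell_x]$ has the boundary values required of $[u_p^1,v_p^1]$. Define $\ell^0$ in the same way, with $r$ replaced by $r(x,0)=\alpha(x)-\alpha(0)$. Then $\ell^0$ is independent of $\eps$, and $N_1(\ell^0_y)\lesssim1$. Apply \eqref{taylor} to $r$ and $r_x$, and note that $\|(r_y,r_{yy})\|\lesssim\delta^{1/2}$. This gives
\begin{equation}\label{ell}
\|\cP(\ell-\ell^0)\|\lesssim N_1(\ell_y-\ell_y^0)\lesssim\delta^{1/2}.
\end{equation}
Since $\|(r_x,r_{xx},r_{xy})\|\lesssim\delta^{-1/2}$, we have $\|(\ell_x,\ell_{xx},\ell_{xxy},\ell_{xyy})\|\lesssim\delta^{-1/2}$. The formula for $\ell_x$, in which $v_e^1(\cdot,0)$ is $C^2$, gives $\|\ell_x\|_\infty\lesssim\delta^{-1/2}$ and $\|\ell_{xxx}\|\lesssim\delta^{-3/2}$. As $s<\frac12$, the pair $[\ell_y,-\ell_x]$ satisfies \eqref{P1}.

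\emph{Step 2: splitting the source.} The function $G=F-\cP\ell^0$ has the form $\Gamma_0+\alpha\Gamma_1+\alpha'\Gamma_2$, where $\Gamma_i$ and $\partial_x\Gamma_i$ are bounded and decay exponentially in $y$. The functions $1,\alpha,\alpha'$ are traces of $H^1(\Omega)$ functions, so they lie in $H^{1/2}(0,L)$. Extension by zero is bounded on $H^s$ for $s<\frac12$ \cite[Ch.~1, Theorem 11.4]{LM}. Hence
\[
\|\jy(G-\tau_hG)\|\lesssim h^s\qquad(h>0).
\]
Fix $\rho\in C_c^\infty(1,2)$ with $\int\rho=1$, and let $G_\lambda=\int\rho(t)\,\tau_{\lambda t}G\,dt$. This function vanishes for $x\le\lambda$. For $k\ge1$ we have $\partial_x^kG_\lambda=\lambda^{-k}\int\rho^{(k)}(t)(\tau_{\lambda t}G-G)\,dt$. With $g_\lambda=G_\lambda-G_{2\lambda}$, it follows that
\[
\|G_\delta-G\|\lesssim\delta^s,\qquad\|\jy\partial_x^kg_\lambda\|\lesssim\lambda^{s-k}\quad(k=0,1,2),\qquad G_\delta=\sum_\lambda g_\lambda .
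\]
Here and below $\lambda$ runs over those of the numbers $\delta,2\delta,4\delta,\dots$ that are less than $L$. Lemma \ref{lem-linP} gives $\phi_\lambda$ with
\[
\cP\phi_\lambda=g_\lambda,\qquad N_1(\partial_x^k\phi_{\lambda y})\lesssim\lambda^{s-k}\quad(k=0,1,2).
\]
Thus $\ell+\sum\phi_\lambda$ is the stream function of an exact solution of \eqref{linprandtl}, with source $E_p=\cP\ell+G_\delta=F+O(\delta^s)$ in $L^2$.

\emph{Step 3: the cut-off.} Define
\[
\phi^1=\ell+\sum_\lambda\psi_\lambda,\qquad\psi_\lambda=\chi_\lambda\phi_\lambda,\qquad\chi_\lambda(y)=\chi(\delta y/\lambda).
\]
The functions $\psi_\lambda$ do not affect the boundary values. Put $\mu=\delta/\lambda\le1$. In $L^2(\RR_+)$, the functions $\chi_\lambda$, $\partial_y^m\chi_\lambda$ and $\jy^{1/2}\partial_y^m\chi_\lambda$, with $m\ge1$, have norms $O(\mu^{-1/2})$, $O(\mu^{1/2})$ and $O(1)$. Together with \eqref{supphi}, this gives for $k=0,1,2$
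\[
N_{1/2}(\partial_x^k\psi_{\lambda y})\lesssim\lambda^{s-k},\qquad\|\partial_x^{k+1}\psi_\lambda\|\lesssim\delta^{-1/2}\lambda^{s+\frac12-k}.
\]
Since $\phi_\lambda$ vanishes near $x=0$, \eqref{supphi} also gives
\[
\|\psi_{\lambda x}\|_\infty^2\lesssim\|\jy\phi_{\lambda xy}\|\,\|\jy\phi_{\lambda xxy}\|\lesssim\lambda^{2s-1}.
\]
Now $\sum\lambda^a\lesssim1$ for $a>0$, and $\sum\lambda^a\lesssim\delta^a$ for $a<0$. Summing over $\lambda$ proves \eqref{P1}.

Each term of $\cP\psi_\lambda-\chi_\lambda g_\lambda$ is the product of a bounded coefficient, a derivative of $\chi_\lambda$, and one of $\phi_\lambda,\phi_{\lambda x},\phi_{\lambda y},\phi_{\lambda yy}$. Also $|1-\chi_\lambda|\le C\mu y$. Hence $\|\cP\psi_\lambda-g_\lambda\|\lesssim\mu^{1/2}\lambda^s=\delta^{1/2}\lambda^{s-\frac12}$. By \eqref{ell}, all three terms on the right of
\[
\cP\phi^1-F=\cP(\ell-\ell^0)+(G_\delta-G)+\sum_\lambda(\cP\psi_\lambda-g_\lambda)
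\]
are therefore $O(\delta^s)$ in $L^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-app}}

Write $[u,v]=[u_p^1,v_p^1]$, so that $[u_\app,v_\app]=[u_s,v_s]+\delta[u,v]$. This field is bounded and divergence-free, and
\begin{align*}
\delta^{-1}(R^u_\app-R^u_s)-\cP\phi^1&=(u_\app-u_*)u_x+(v_\app-v_*)u_y\\
&\quad+\delta uu^1_{ex}+\delta vu^0_{eY}+\delta^2vu^1_{eY}-\delta^2u_{xx},\\
\delta^{-1}(R^v_\app-R^v_s)&=u_\app v_x-v_\app u_x+uv_{sx}+vv_{sy}+u_{xy}-\delta^2v_{xx}.
\end{align*}
By \eqref{taylor} and \eqref{P1}, we have $|u_\app-u_*|+|v_\app-v_*|\lesssim\delta^{1/2}\jy^{1/2}$. So \eqref{P1} bounds each term on the right of the first identity by $O(\delta^{1/2})$ in $L^2$. Since $\|v_{sx}\|\lesssim\delta^{-1/2}$ and $\|v_{sy}\|\lesssim1$, it bounds each term on the right of the second by $O(\delta^{s-1})$. Lemma \ref{lem-Rs} and the estimate $\|\cP\phi^1-F\|\lesssim\delta^s$ now give \eqref{residual}.

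Finally, $A=(d+\delta u_e^1+\delta u,\ \delta v_s+\delta^2v)$ with $d=\int_0^xu^0_{px}$. Lemmas \ref{lem-P0} and \ref{lem-euler} give
\[
|d|+|yd_y|\le CL,\qquad\|d_x\|\le C\sqrt L,\qquad\|v_s\|_\infty\le C .
\]
By \eqref{P1}, all other contributions to \eqref{A1} are $O(\delta^{1/2})$. Also $A_y-(d_y,0)=\delta(\delta u^1_{eY}+u_y,\ v_{sy}-\delta u_x)$, which gives \eqref{A2}. \qed

\section{Linear stability estimates}\label{sec-linear}

From now on we work in the variables $(x,Y)$. By \eqref{nozero} and the decay of the data, the inflow profile \eqref{def-A} satisfies
\begin{equation}\label{U}
M^{-1}\le\bU\le M,\qquad(\delta+Y)|\bU'|+\delta Y|\bU''|\le M
\end{equation}
for some $M\ge1$ independent of $\eps$ and $L$. In this section and the next, $C$ depends only on $M$.

Let $\cV$ be the space of divergence-free fields $w=(w_1,w_2)\in H^1(\Omega)^2$ that vanish at $x=0$ and at $Y=0$. Let $Dw=\frac12(\nabla w+\nabla w^T)$ and $e_1=(1,0)$. We consider
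\begin{equation}\label{linear}
\bU w_x+\bU'w_2e_1-\eps\Delta w+\nabla p=f,\qquad(2\eps Dw-pI)e_1=0\ \text{ at }x=L .
\end{equation}
A solution is a field $w\in\cV$ such that
\begin{equation}\label{weak}
2\eps\int_\Omega Dw:D\varphi+\int_\Omega(\bU w_x+\bU'w_2e_1)\cdot\varphi=\int_\Omega f\cdot\varphi\qquad\text{for all }\varphi\in\cV .
\end{equation}

\begin{proposition}\label{prop-linear}
If $L$ is small, depending only on $M$, then \eqref{linear} has a unique solution for each $f\in L^2(\Omega)^2$, with a unique pressure $p\in L^2(\Omega)$. Moreover,
\begin{equation}\label{stability}
\nO{w_x}+\sup_{0<h\le L}\frac{\delta}{\sqrt h}\nO{\nabla(w-\tau_hw)}\le C\nO f .
\end{equation}
\end{proposition}

Since $\tau_Lw=0$, this includes the bound $\delta\nO{\nabla w}\le C\sqrt L\nO f$. We shall use the inequalities of Poincar\'e, Hardy and Korn in the following form, for $w\in\cV$:
\begin{equation}\label{PHK}
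\nO{w-\tau_hw}\le h\nO{w_x},\qquad\nO{w_2/Y}\le2\nO{w_x},\qquad\nO{\nabla w}\le C\nO{Dw}.
\end{equation}
The second uses $\partial_Yw_2=-\partial_xw_1$. For the third, tile $\Omega$ by squares of side $L$. Korn's inequality holds on a square for fields vanishing on one side \cite[Ch.~III, \S3]{DL}, and its constant is invariant under dilation.

\subsection{Energy estimates}

\begin{lemma}\label{lem-energy}
A solution of \eqref{linear} satisfies $\delta\nO{Dw}\le C\sqrt L\,(\nO f+\nO{w_x})$.
\end{lemma}

\begin{proof}
Take $\varphi=w$. Since $\int_\Omega\bU w_x\cdot w=\frac12\int_{x=L}\bU|w|^2\ge0$, \eqref{U} and \eqref{PHK} give
\[
2\eps\nO{Dw}^2\le\big(\nO f+\nO{\bU'w_2}\big)\nO w\le\big(\nO f+2M\nO{w_x}\big)L\nO{w_x}.\qedhere
\]
\end{proof}

\subsection{Positivity estimates}

\begin{lemma}\label{lem-pos}
A solution of \eqref{linear} satisfies
\[
\nO{w_x}+\sup_{0<h\le L}\frac\delta{\sqrt h}\nO{D(w-\tau_hw)}\le C\big(\nO f+\delta\nO{Dw}\big).
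\]
\end{lemma}

\begin{proof}
For $z\in L^2(\Omega)^2$, set $\psi=\int_0^Yz_1$ and
\[
\Lambda z=\bU^{-1}z+(\bU^{-1})'\psi\,e_1 .
\]
The first component of $\Lambda z$ is $(\psi/\bU)_Y$, so $z=\bU\Lambda z+\bU'e_1\int_0^Y(\Lambda z)_1$. By \eqref{U} and Hardy's inequality, $\Lambda$ and its inverse are bounded on $L^2(\Omega)^2$ by a constant $C$.

If $z\in\cV$, then $z=(\partial_Y,-\partial_x)\psi$ and $\Lambda z=(\partial_Y,-\partial_x)(\psi/\bU)$. By \eqref{U}, we have $|\nabla\Lambda z-\bU^{-1}\nabla z|\le C\delta^{-1}(|z|+|\psi|/Y)$. Hence $\Lambda z\in\cV$ and
\begin{equation}\label{comm}
\nO{D\Lambda z-\bU^{-1}Dz}\le C\delta^{-1}\nO z .
\end{equation}
Moreover $\int_0^Y\partial_xw_1=-w_2$, so the convection term is
\begin{equation}\label{conv}
\bU w_x+\bU'w_2e_1=\bU^2\Lambda w_x .
\end{equation}

Let $z_h=(w-\tau_hw)/h$. Then $z_h\in\cV$, $\nO{z_h}\le\nO{w_x}$, and $z_h\to w_x$ in $L^2$ as $h\to0$. The identity $2a\cdot(a-b)=|a-b|^2+|a|^2-|b|^2$ gives \eqref{key-intro} with any weight independent of $x$. In particular,
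\[
2\int_\Omega\frac{Dw:Dz_h}{\bU}=h\int_\Omega\frac{|Dz_h|^2}{\bU}+\frac1h\int_{\Omega\cap\{x>L-h\}}\frac{|Dw|^2}{\bU}\ge\frac hM\nO{Dz_h}^2 .
\]
Take $\varphi=\Lambda z_h$ in \eqref{weak}. By \eqref{comm} and \eqref{conv},
\begin{equation}\label{key}
\frac{\eps h}M\nO{Dz_h}^2+\int_\Omega\bU^2\Lambda w_x\cdot\Lambda z_h\le C\big(\nO f+\delta\nO{Dw}\big)\nO{w_x}.
\end{equation}
Drop the first term and let $h\to0$. The integral tends to $\nO{\bU\Lambda w_x}^2\ge C^{-1}\nO{w_x}^2$, and this proves the bound on $w_x$. Now return to \eqref{key} with $h$ fixed. The integral is at most $C\nO{w_x}^2$ in absolute value, so the first term gives the remaining bound.
\end{proof}

\subsection{Proof of Proposition \ref{prop-linear}}

Insert Lemma \ref{lem-energy} into Lemma \ref{lem-pos}, take $L$ small, and apply Korn's inequality. This proves \eqref{stability}, and hence uniqueness.

For existence, note that $\bU_t=1-t+t\bU$ satisfies \eqref{U} for $0\le t\le1$. At $t=0$ the form in \eqref{weak} is coercive on $\cV$ by \eqref{PHK}, so the Lax-Milgram lemma applies. Passing from $t$ to $t'$ adds the term $(t'-t)\big((\bU-1)w_x+\bU'w_2e_1\big)$, whose $L^2$ norm is at most $C|t'-t|\nO{w_x}$. By \eqref{stability} and a Neumann series, solvability at $t$ implies solvability at $t'$ once $|t'-t|$ is below a fixed constant. Finitely many steps reach $t=1$.

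The pressure is recovered in the usual way. On a square, the divergence has a bounded right inverse from $L^2$ functions of mean zero to $H^1_0$ \cite[\S III.3]{Galdi}. On each square of our tiling, the mean can be adjusted by a fixed field that has nonzero flux through $x=L$ and vanishes on the other three sides. So the divergence maps the $H^1(\Omega)$ fields vanishing at $x=0$ and $Y=0$ onto $L^2(\Omega)$. By the closed range theorem, there is a unique $p\in L^2(\Omega)$ such that \eqref{weak}, with $\int p\operatorname{div}\varphi$ added on the right, holds for all these fields. This is \eqref{linear}, with the condition at $x=L$ holding as a normal trace. \qed

\section{$L^\infty$ estimates}

The half derivative in \eqref{stability} gives a pointwise bound through the following elementary embedding of Besov type.

\begin{lemma}\label{lem-sup}
Let $g\in H^1(\Omega)$ vanish at $x=0$, and let $h_j=2^{-j}L$. Then
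\[
\|g\|_\infty\le2\nO{g_x}^{1/2}\sum_{j\ge0}\nO{\partial_Y(g-\tau_{h_j}g)}^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $S_hk(x,Y)=\frac1h\int_{x-h}^xk(t,Y)\,dt$ and $k_h=g-\tau_hg$. Since $\nO{k_h}\le h\nO{g_x}$,
\[
|S_hk_h(x,Y)|^2\le\frac1h\int_0^Lk_h(t,Y)^2dt\le\frac2h\nO{k_h}\nO{\partial_Yk_h}\le2\nO{g_x}\nO{\partial_Yk_h}.
\]
We have $S_Lg=S_Lk_L$ and $S_hg-S_{2h}g=\frac12S_hk_h$. As $S_hg\to g$ in $L^2$ when $h\to0$, it follows that $g=S_Lk_L+\frac12\sum_{j\ge1}S_{h_j}k_{h_j}$. Summing the bounds proves the lemma.
\end{proof}

Equip the Banach space $X=\cV\cap L^\infty$ with the norm
\[
\|w\|_X=\nO{w_x}+\delta L^{-1/2}\nO{w_Y}+\delta^{1/2}\|w_1\|_\infty+\delta^{1/4}\|w_2\|_\infty .
\]

\begin{corollary}\label{cor-X}
The solution in Proposition \ref{prop-linear} satisfies $\|w\|_X\le C\nO f$.
\end{corollary}

\begin{proof}
The $L^2$ terms are contained in \eqref{stability}. That estimate also gives $\nO{\partial_Y(w-\tau_hw)}\le C\delta^{-1}h^{1/2}\nO f$, and Lemma \ref{lem-sup} then bounds $w_1$. For $w_2$ we have in addition $\nO{\partial_Y(w_2-\tau_hw_2)}\le2\nO{w_x}\le C\nO f$. The geometric mean of the two bounds is $C\delta^{-1/2}h^{1/4}\nO f$, and Lemma \ref{lem-sup} applies again.
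\end{proof}

\section{Proof of the main theorem}

Take the profiles of Proposition \ref{prop-app}. As functions of $(x,Y)$, let
\[
w=\delta^{1+s}(u^\eps,\delta v^\eps),\qquad p=\delta^{1+s}p^\eps,\qquad R=(R^u_\app,\delta R^v_\app).
\]
Then $(U,V)=\bU e_1+A+w$. The problem \eqref{scaled}, \eqref{bc} is exactly \eqref{linear} with
\begin{equation}\label{fixed}
f=-R-\cK w-w\cdot\nabla w,\qquad\cK w=A\cdot\nabla w+w\cdot\nabla A .
\end{equation}

We estimate the three terms. By \eqref{residual}, $\nO R\lesssim\delta^{3/2+s}$. For $w,z\in X$, the definition of the norm gives
\begin{equation}\label{bilinear}
\nO{w\cdot\nabla z}\le\big(\|w_1\|_\infty+\sqrt L\,\delta^{-1}\|w_2\|_\infty\big)\|z\|_X\le2\delta^{-5/4}\|w\|_X\|z\|_X .
\end{equation}
The first inequality holds for any bounded field $w$, and in particular for $A$. For the other part of $\cK$, we use Hardy's inequality and $Yd_Y=yd_y$:
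\begin{align*}
\nO{w\cdot\nabla A}&\le\|w_1\|_\infty\nO{A_x}+\|Yd_Y\|_\infty\nO{w_2/Y}+\|w_2\|_\infty\nO{A_Y-d_Ye_1}\\
&\le\big(\|A_x\|+2\|yd_y\|_\infty+\delta^{-3/4}\|A_y-d_ye_1\|\big)\|w\|_X .
\end{align*}
Hence \eqref{A1} and \eqref{A2} yield
\begin{equation}\label{K}
\nO{\cK w}\le\big(C\sqrt L+O(\delta^{1/4})\big)\|w\|_X .
\end{equation}

\emph{Existence.} Let $\Theta(w)$ be the solution of \eqref{linear} with the source \eqref{fixed}. By Corollary \ref{cor-X}, \eqref{bilinear} and \eqref{K}, the map $\Theta$ has Lipschitz constant $C\sqrt L+O(\delta^{1/4})$ on the ball $\|w\|_X\le\delta^{3/2}$. Also $\|\Theta(0)\|_X\lesssim\delta^{3/2+s}$. Choose first $L$ and then $\eps$ so small that the Lipschitz constant is at most $\frac12$ and $\|\Theta(0)\|_X\le\frac12\delta^{3/2}$. Then $\Theta$ is a contraction of the ball, and its fixed point satisfies
\[
\|w\|_X\le2\|\Theta(0)\|_X\lesssim\delta^{3/2+s}.
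\]
After multiplication by $\delta^{3/2+s}$, the four terms in \eqref{main-est} become
\[
\delta\nO{\nabla w_1},\qquad\nO{w_x},\qquad\delta^{1/2}\|w_1\|_\infty,\qquad\delta^{1/4}\|w_2\|_\infty ,
\]
where the second uses $v^\eps_y=-u^\eps_x$. Each is at most $\|w\|_X$. This proves \eqref{main-est}.

\emph{Uniqueness.} A second solution in the stated class corresponds to some $w'\in X$ with $\|w'\|_\infty\le\delta$. The difference $z=w'-w$ solves \eqref{linear} with $f=-\cK z-w'\cdot\nabla z-z\cdot\nabla w$. Apply \eqref{K} to the first term, the first inequality of \eqref{bilinear} to the second term, and the second inequality of \eqref{bilinear} to the third. Corollary \ref{cor-X} then gives
\[
\|z\|_X\le\big(C\sqrt L+O(\delta^{1/4})\big)\|z\|_X .
\]
So $z=0$ when $L$ and $\eps$ are small, and the pressures agree by Proposition \ref{prop-linear}. This completes the proof of Theorem \ref{main}. \qed

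\end{document}
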